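\documentclass[paper=a4,numbers=noenddot]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{exa}[definition]{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}

\DeclareMathOperator{\gr}{gr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dbar}{\bar\partial}

\title{Grafting and expansion \\ of the Teichmüller metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
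\maketitle

\begin{abstract}
\noindent
Grafting along a measured lamination defines a self-map of Teichmüller space. By a theorem of Choi, Dumas, and Rafi, these maps have a universal Lipschitz constant for the Teichmüller metric.

We decide for which weights the constant is $1$. Grafting along a simple closed curve with weight $t$ is nonexpanding on all closed surfaces if and only if $t$ is a multiple of $2\pi$. For every other weight, it increases some distances in every sufficiently large genus. We also show that the universal constant is at most $3$, and that the best constant for the weight $t$ is $1+O(1/t)$.
\end{abstract}

Grafting connects the hyperbolic, the conformal, and the projective geometry of a surface. In its simplest form, it cuts a closed hyperbolic surface $X$ along a simple closed geodesic $\gamma$ and inserts a Euclidean cylinder of height $t$. The result is a Riemann surface $\gr_{t\gamma}(X)$ of the same topological type. Thurston extended this operation continuously from weighted curves to measured laminations, see Kamishima and Tan \cite{KT}. So every measured lamination $\lambda$ on a closed oriented surface $S$ of genus at least $2$ gives a self-map $\gr_\lambda$ of the Teichmüller space $\T(S)$.

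The qualitative behaviour of these maps is well understood. They are proper by Tanigawa \cite{Tan}, real-analytic by McMullen \cite{McM}, and diffeomorphisms by Scannell and Wolf \cite{SW}. The dependence on $\lambda$ was studied by Dumas and Wolf \cite{DW}, and grafting rays were compared with Teichmüller geodesics by Choi, Dumas, and Rafi \cite{CDR} and by Gupta \cite{Gup}.

The result closest to ours is the theorem in \cite{CDR} that there is a universal constant $L$ such that every $\gr_\lambda$ is $L$-Lipschitz for the Teichmüller metric $d_\T$. It is proved by extending grafting holomorphically to a neighbourhood of the Fuchsian locus in quasi-Fuchsian space. A holomorphic extension to the whole of quasi-Fuchsian space would give $L=1$, by Royden's theorem \cite{Roy}. This raises the question whether grafting can increase a Teichmüller distance at all. The answer depends on the arithmetic of the weight.

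\begin{thm}
Let $t>0$.
\begin{enumerate}
 \item If $t\in 2\pi\Z$, then $\gr_{t\gamma}$ is $1$-Lipschitz for every $S$ and every simple closed curve $\gamma$.
 \item If $t\notin 2\pi\Z$, then there exist $c>0$ and $g_0$ such that for every $S$ of genus at least $g_0$, there are a simple closed curve $\gamma$ and $X,X'\in\T(S)$ with
 \[
  d_\T\bigl(\gr_{t\gamma}(X),\gr_{t\gamma}(X')\bigr)>(1+c)\,d_\T(X,X').
 \]
 \item For every $S$ and every measured lamination $\lambda$, the map $\gr_\lambda$ is $3$-Lipschitz. If $t>3\pi$ and $\lambda$ is a multicurve with all weights at least $t$, then it is $\bigl(1+\frac{6\pi}{t-3\pi}\bigr)$-Lipschitz.
\end{enumerate}
\end{thm}
\setcounter{thm}{0}

\noindent
The new statements are (ii) and (iii). Part (i) reflects the classical fact that grafting with weights in $2\pi\Z$ does not change the holonomy of a projective structure, see Goldman \cite{Gol}. We claim no novelty for it, and include a proof because it takes only a few lines.

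The expansion in (ii) is not detected by the simplest test differentials, as Example~\ref{exa_single} shows. We find it with Runge's theorem, which allows a quadratic differential to have uncontrolled mass on a set of very small area. This use of approximation is in the spirit of the construction of uniquely extremal Beltrami differentials by Bo\v{z}in, Lakic, Markovi\'c, and Mateljevi\'c \cite{BLMM}. We apply it repeatedly, in the manner of a division with remainder, and the procedure can be started exactly when the remainder of $t$ modulo $2\pi$ is not zero.

In Section~\ref{sec_basics}, we fix the notation and compute the derivative of grafting. Section~\ref{sec_criterion} reduces expansion on closed surfaces to an inequality for trigonometric polynomials on two annuli. Such polynomials are constructed in Section~\ref{sec_sheets}, and the upper bounds are obtained in Section~\ref{sec_fillings}. In Section~\ref{sec_main}, we prove the theorem, draw two consequences, and describe what remains open.

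\section{Basics on grafting and its derivative}\label{sec_basics}

Simple closed curves are always essential. We write $z=x+iy$ and $\dbar=\frac12(\partial_x+i\partial_y)$. Integrals over planar regions are taken with respect to $dx\,dy$.

We use the following standard facts, see \cite{GL}. A tangent vector to $\T(S)$ at $X$ is the class $[\mu]$ of a bounded Beltrami differential. Two Beltrami differentials define the same class if and only if their difference is $\dbar W$, in the sense of distributions, for a continuous vector field $W$ on $X$. The infinitesimal form of $d_\T$ is the norm
\[
 \|v\|=\inf\{\|\mu\|_\infty : [\mu]=v\}.
\]
In particular, a $C^1$ self-map of $\T(S)$ is $L$-Lipschitz if and only if its derivative has norm at most $L$ at every point.

It is enough to take the infimum over smooth $\mu$. Indeed, the classes of the smooth $\mu$ with $\|\mu\|_\infty<1$ form a dense convex subset of the unit ball of a finite-dimensional space, so they include the open unit ball.

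Every class has a unique \emph{harmonic} representative $\mu^h=\rho^{-2}\bar\varphi$, where $\rho$ is the density of the hyperbolic metric and $\varphi$ is a holomorphic quadratic differential \cite{Ahl61}. If the universal cover is the unit disk $\mathbb D$, then $\mu^h(0)=\frac3\pi\int_{\mathbb D}\mu$. Since any point can be placed at the origin, we have
\begin{equation}\label{eq_three}
 \|\mu^h\|_\infty\le 3\,\|[\mu]\|.
\end{equation}

\begin{definition}[Strip coordinate]
Let $\gamma$ be a simple closed geodesic of length $\ell$ on $X$. A \emph{strip coordinate} for $\gamma$ identifies the universal cover of $X$ with
\[
 \Sigma=\{|y|<\pi/2\},\qquad \rho=1/\cos y,
\]
in such a way that $\R$ covers $\gamma$. The corresponding deck transformation is $z\mapsto z+\ell$.
\end{definition}

\noindent
In this coordinate, grafting along $t\gamma$ moves the upper side of $\gamma$ by $it$ and fills the gap with the cylinder $\{0\le y\le t\}/\ell\Z$.

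\begin{definition}[Potential]\label{def_potential}
Let $\mu$ be a bounded $\ell$-periodic function on $\Sigma$. A \emph{potential} of $\mu$ is a continuous function $V$ on $\overline\Sigma$ such that $\dbar V=\mu$, the boundary values of $V$ are real, and $V(z+\ell)-V(z)$ is constant.
\end{definition}

\noindent
To construct a potential, extend $\mu$ to $\C$ by reflecting in the lines $y\in\pi/2+\pi\Z$ and conjugating the values at each reflection. The extension has the periods $\ell$ and $2\pi i$, and its mean $m$ is real. Let $V_0$ be the solution of $\dbar V_0=\mu-m$ with mean zero on the torus $\C/(\ell\Z+2\pi i\Z)$. It is the convolution of $\mu$ with an integrable kernel that is smooth away from the origin. By uniqueness, $V_0$ has the same reflection symmetries as $\mu$. Hence
\begin{equation}\label{eq_potential}
 V=2mx+V_0
\end{equation}
is a potential. By Schwarz reflection and Liouville's theorem, any other potential differs from it by a real constant.

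We always regard $V$ as extended to $\C$ by reflection. It then satisfies
\begin{equation}\label{eq_periodic}
 V(z+2\pi i)=V(z)\qquad\text{and}\qquad \|\dbar V\|_\infty=\|\mu\|_\infty .
\end{equation}
If $\mu$ is smooth in $\Sigma$, then so is $V$, and we write $V_x(x)$ for the derivative of $V|_\R$.

\begin{lem}[Derivative of grafting]\label{lem_derivative}
Let $\lambda$ be a weighted multicurve and $\mu$ a smooth Beltrami differential on $X$. Then $d\gr_\lambda[\mu]=[\mu^\lambda]$, where $\mu^\lambda=\mu$ outside the inserted cylinders and
\[
 \mu^\lambda(x+iy)=\tfrac12V_x(x)
\]
on the cylinder of a component $\gamma$. Here $V$ is a potential of the lift of $\mu$ in a strip coordinate for $\gamma$.
\end{lem}

\begin{proof}
For small real $s$, let $f_s\colon X\to X_s$ have the Beltrami differential $s\mu$. Consider a component $\gamma$ of weight $t$. In strip coordinates, $f_s$ lifts to a map $F_s\colon\Sigma\to\Sigma$ with $F_s(z+\ell)=F_s(z)+\ell_s$. We normalize it by $F_s(i\pi/2)=i\pi/2$. Then $F_s(z)$ is smooth in $(s,z)$ for $z\in\Sigma$, and its derivative at $s=0$ is a potential $V$ of $\mu$, see \cite{AB,ES}.

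For small $s$, the curve $F_s(\R)$ is a graph over $\R$ close to $\R$. Define a map $\gr_\lambda(X)\to\gr_\lambda(X_s)$ near the cylinder by
\[
 z\longmapsto
 \begin{cases}
  F_s(z), & y\le 0,\\
  F_s(x)+iy, & 0\le y\le t,\\
  F_s(z-it)+it, & y\ge t,
 \end{cases}
\]
and by $f_s$ away from the cylinders. The middle formula maps the cylinder onto the region between the graphs $F_s(\R)$ and $F_s(\R)+it$. So we obtain a piecewise smooth homeomorphism that respects the markings. Its Beltrami differential is $s\mu$ outside the cylinders. On the cylinder, it is
\[
 \frac{\partial_xF_s(x)-1}{\partial_xF_s(x)+1}=\frac s2\,V_x(x)+O(s^2).\qedhere
\]
\end{proof}

\section{Criterion for expansion}\label{sec_criterion}

In this section and the next one, we fix $t>0$ and a length $\ell>0$. For $a<b$, let
\[
 Z(a,b)=\{a\le y\le b\}/\ell\Z .
\]
The annulus $A=Z(-\frac\pi2,\frac\pi2)$ is the annular cover of a geodesic of length $\ell$, together with its ideal boundary. Grafting along its core gives $A^t=Z(-\frac\pi2,\frac\pi2+t)$.

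A \emph{trigonometric polynomial} is a finite sum $\psi(z)=\sum\psi_\xi e^{i\xi z}$ with $\xi\in\frac{2\pi}{\ell}\Z$. We call it \emph{real} if it is real on $\R$.

\begin{definition}[Pushforward]\label{def_push}
The \emph{pushforward} of a trigonometric polynomial $\psi$ is the trigonometric polynomial $\varphi=P\psi$ that satisfies
\begin{gather*}
 \Im\varphi(x-\tfrac{i\pi}2)=\Im\psi(x-\tfrac{i\pi}2),\qquad
 \Im\varphi(x+\tfrac{i\pi}2)=\Im\psi(x+\tfrac{i\pi}2+it),\\
 \pi\Re\varphi_0=(\pi+t)\Re\psi_0 .
\end{gather*}
\end{definition}

\noindent
This is well-defined. For every $\xi>0$, the first two conditions are an invertible linear system for $\varphi_\xi$ and $\overline{\varphi_{-\xi}}$. For $\xi=0$, both say that $\Im\varphi_0=\Im\psi_0$.

\begin{prop}[Annuli detect expansion]\label{prop_criterion}
Suppose that there is a trigonometric polynomial $\psi$ with
\[
 \int_A|P\psi|>\int_{A^t}|\psi| .
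\]
Then there exist $c>0$ and $g_0$ with the following property. In every genus $g\ge g_0$, there is a closed hyperbolic surface $X$ with a simple closed geodesic $\gamma$ of length $\ell$ such that the derivative of $\gr_{t\gamma}$ at $X$ has norm greater than $1+c$.
\end{prop}

\noindent
The proof needs three lemmas. The first one says that $P$ is adjoint to the derivative of grafting on the annulus. For a smooth function $\mu$ with compact support in the interior of $A$ and with potential $V$, set
\[
 V^t(z)=
 \begin{cases}
  V(z), & y\le0,\\
  V(x), & 0\le y\le t,\\
  V(z-it), & y\ge t,
 \end{cases}
 \qquad\text{and}\qquad \mu^t=\dbar V^t\ \text{ on } A^t .
\]
So $\mu^t$ is given by the same rule as in Lemma~\ref{lem_derivative}.

\begin{lem}[Adjointness]\label{lem_adjoint}
For such $\mu$ and every trigonometric polynomial $\psi$, we have
\[
 \Re\int_{A^t}\mu^t\,\psi=\Re\int_A\mu\,P\psi .
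\]
\end{lem}

\begin{proof}
Write $V=2mx+V_0$ as in \eqref{eq_potential}. The function $V^t-2mx$ is continuous, piecewise smooth, and $\ell$-periodic. Its values on the two boundary circles of $A^t$ are the real functions $v_\pm(x)=V_0(x\pm\frac{i\pi}2)$. Since $\psi$ is holomorphic, integration by parts gives
\begin{align*}
 \Re\int_{A^t}\mu^t\psi=m\ell(\pi+t)\Re\psi_0
 &-\frac12\int_0^\ell v_+(x)\Im\psi(x+\tfrac{i\pi}2+it)\,dx\\
 &+\frac12\int_0^\ell v_-(x)\Im\psi(x-\tfrac{i\pi}2)\,dx .
\end{align*}
The same formula with $t=0$ and with $P\psi$ in place of $\psi$ computes $\Re\int_A\mu\,P\psi$. The two results agree by Definition~\ref{def_push}.
\end{proof}

\noindent
We now pass to closed surfaces. For $0<\eta<\pi/8$, let
\[
 A_\eta=Z(-\tfrac\pi2+\eta,\tfrac\pi2-\eta),\qquad
 A^t_\eta=Z(-\tfrac\pi2+\eta,\tfrac\pi2+t-\eta).
\]
We say that a simple closed geodesic of length $\ell$ on $X$ has an \emph{$\eta$-collar} if the projection from its annular cover to $X$ is injective on $A_\eta$. In this case, $A^t_\eta$ is conformally embedded in the grafted surface.

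\begin{lem}[Existence of wide collars]\label{lem_collars}
For every $\eta$ and every sufficiently large $g$, some closed hyperbolic surface of genus $g$ contains a simple closed geodesic of length $\ell$ with an $\eta$-collar.
\end{lem}

\begin{proof}
Start with any closed hyperbolic surface that has a simple closed geodesic of length $\ell$. By Scott's theorem \cite{Sco}, a compact subset of a cover with finitely generated fundamental group embeds in a finite intermediate cover. Applied to $A_\eta$, this gives a closed surface $X_1$ with a geodesic $\gamma_1$ of length $\ell$ that has an $\eta$-collar.

Choose a nonzero class in $H^1(X_1;\Z/2\Z)$ that vanishes on $\gamma_1$. In the associated double cover $X_2$, the geodesic $\gamma_1$ has two lifts $\gamma$ and $\gamma'$ with disjoint $\eta$-collars. For $k\ge1$, cut $X_2$ along $\gamma'$ and insert a hyperbolic surface of genus $k$ with two geodesic boundary components of length $\ell$. This raises the genus by $k$ and does not affect the collar of $\gamma$.
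\end{proof}

\begin{lem}[Vector fields are small near the ends of the collar]\label{lem_fields}
There is a constant $C$, depending only on $t$, with the following property. Let $\gamma\subseteq X$ have an $\eta$-collar and let $W$ be a continuous vector field on $Y=\gr_{t\gamma}(X)$ with $\dbar W\in L^\infty$. Then, in the coordinate $z$,
\[
 |W|\le C\eta\,\|\dbar W\|_\infty\qquad\text{on } A^t_\eta\setminus A^t_{2\eta}.
\]
\end{lem}

\begin{proof}
Let $\rho_Y$ be the hyperbolic density of $Y$. As $Y$ is compact, the lift of $W$ to the unit disk has bounded hyperbolic length, so it tends to $0$ at the unit circle. The Cauchy--Pompeiu formula gives $|W(0)|\le2\|\dbar W\|_\infty$. Any point can be placed at the origin, so
\[
 \rho_Y|W|\le4\|\dbar W\|_\infty\qquad\text{on } Y .
\]

It remains to bound $\rho_Y$ from below. Fix a smooth function $f$ on $(-\frac\pi2,\frac\pi2+t)$ that is symmetric about $t/2$, satisfies $f''>0$, and equals $-\log\cos y$ for $y\le-\frac\pi4$. Let $\sigma$ be the conformal metric on $Y$ that is $e^{f(y)}|dz|$ on $A^t_\eta$ and the hyperbolic metric of $X$ elsewhere. It is smooth. Its curvature is $-f''e^{-2f}$ on $Z(-\frac\pi4,\frac\pi4+t)$ and $-1$ on the rest of $Y$. So the curvature is at most $-\kappa^2$ for some $\kappa>0$ that depends only on $t$.

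By the Ahlfors--Schwarz lemma \cite{Ahl38}, we have $\rho_Y\ge\kappa\sigma$. On $A^t_\eta\setminus A^t_{2\eta}$, this gives $\rho_Y\ge\kappa/(2\eta)$. Hence we can take $C=8/\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_criterion}]
Normalize $\psi$ by $\int_{A^t}|\psi|=1$. By the assumption and Lemma~\ref{lem_adjoint}, there are $c>0$ and a smooth function $\mu$ with compact support in the interior of $A$ such that
\begin{equation}\label{eq_gain}
 \|\mu\|_\infty\le1\qquad\text{and}\qquad\Re\int_{A^t}\mu^t\psi\ge1+3c .
\end{equation}
From now on, implied constants may depend on $t$, $\ell$, $\psi$, $\mu$, and $c$, but not on $\eta$ or on the surface.

Let $\eta$ be so small that $\mu$ is supported in $A_{2\eta}$, and let $\gamma\subseteq X$ have an $\eta$-collar. Define a smooth Beltrami differential $\mu_X$ on $X$ to be $\mu$ on the collar and $0$ elsewhere. Then $\|[\mu_X]\|\le1$.

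The lift of $\mu_X$ to $A$ equals $\mu$ on $A_\eta$. It is bounded by $1$ on $A\setminus A_\eta$, which has area $2\eta\ell$. This set and its reflections have distance at least $\pi/4$ from $\R$. Since the kernel that defines $V_0$ is smooth away from the origin, the $x$-derivatives of the two potentials differ by $O(\eta)$ on $\R$. Therefore the Beltrami differential $\nu_0=\mu_X^{t\gamma}$ from Lemma~\ref{lem_derivative} satisfies
\begin{equation}\label{eq_close}
 \nu_0=\mu^t+O(\eta)\ \text{ on } A^t_\eta\qquad\text{and}\qquad\|\nu_0\|_\infty=O(1).
\end{equation}

Suppose that the class $[\nu_0]$ has a representative $\nu$ with $\|\nu\|_\infty\le1+2c$. Then $\nu_0-\nu=\dbar W$ for a continuous vector field $W$ on $\gr_{t\gamma}(X)$, and $\|\dbar W\|_\infty=O(1)$. Choose a smooth function $\chi(y)$ with values in $[0,1]$ that equals $1$ on $A^t_{2\eta}$, is supported in the interior of $A^t_\eta$, and satisfies $|\chi'|\le2/\eta$. The derivative of $\chi$ is supported on a set of area $O(\eta)$, on which $W=O(\eta)$ by Lemma~\ref{lem_fields}. So
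\[
 \int\chi\psi\,(\nu_0-\nu)=-\int\psi\,W\,\dbar\chi=O(\eta).
\]
Together with \eqref{eq_gain} and \eqref{eq_close}, this yields
\[
 1+2c\ \ge\ \Re\int\chi\psi\,\nu\ =\ \Re\int_{A^t}\mu^t\psi+O(\eta)\ \ge\ 1+3c-O(\eta).
\]
We fix $\eta$ so small that this is impossible. Then $\|d\gr_{t\gamma}[\mu_X]\|\ge1+2c$ for every $X$ in which $\gamma$ has an $\eta$-collar. Lemma~\ref{lem_collars} provides such surfaces in every large genus.
\end{proof}

\section{Adding sheets to an annulus}\label{sec_sheets}

We now verify the assumption of the criterion.

\begin{prop}[Existence of expanded differentials]\label{prop_existence}
If $t\notin2\pi\Z$, then there is a trigonometric polynomial $\psi$ with $\int_A|P\psi|>\int_{A^t}|\psi|$.
\end{prop}

\noindent
We begin with an expansion that comes from making an annulus taller. We then attach further annuli, one at a time, and keep the inequality strict. The following lemma is the step from one annulus to the next.

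\begin{lem}[Adding a sheet]\label{lem_sheet}
Let $D=Z(a,b)$ and $B=Z(b,b')$. Let $\mathcal E$ be either the space of all trigonometric polynomials or, in case $a=0$, the space of the real ones. Let $K\colon\mathcal E\to C(B)$ be a map such that $K\psi_n\to K\psi$ uniformly whenever $\psi_n\to\psi$ uniformly on a neighbourhood of $D$. If
\[
 \int_B|K\psi|>\int_D|\psi|
\]
for some $\psi\in\mathcal E$, then there is $\tilde\psi\in\mathcal E$ with
\[
 \int_B|\tilde\psi+K\tilde\psi|>\int_{D\cup B}|\tilde\psi| .
\]
If $\mathcal E$ is the space of all trigonometric polynomials, the same holds for $B=Z(a',a)$.
\end{lem}

\begin{proof}
Choose a closed rectangle $R$ in the interior of $B$, of width less than $\ell$, whose complement in $B$ has so little area that
\begin{equation}\label{eq_rectangle}
 \int_R|K\psi|-\int_{B\setminus R}|K\psi|>\int_D|\psi| .
\end{equation}
Let $D'$ be a closed horizontal annulus that contains $D$ in its interior and is disjoint from $R$.

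In the coordinate $w=e^{2\pi iz/\ell}$, trigonometric polynomials are Laurent polynomials. As $R$ does not go around the cylinder, the complement of $D'\cup R$ in the Riemann sphere has two components, one containing $0$ and the other containing $\infty$. By Runge's theorem, there are trigonometric polynomials $\psi_n$ with
\[
 \psi_n\to\psi\ \text{ uniformly on } D'\qquad\text{and}\qquad\psi_n\to0\ \text{ uniformly on } R .
\]
In the real case, we take $D'$ symmetric about $\R$, require convergence to $0$ on the mirror image of $R$ as well, and replace $\psi_n(z)$ by $\frac12\bigl(\psi_n(z)+\overline{\psi_n(\bar z)}\bigr)$. So $\psi_n\in\mathcal E$ in both cases, and $K\psi_n\to K\psi$ uniformly on $B$.

We have no bound for $\psi_n$ on $B\setminus R$. However, $|\psi_n+K\psi_n|-|\psi_n|\ge-|K\psi_n|$ holds there by the triangle inequality. Consequently,
\[
 \liminf_{n\to\infty}\Bigl(\int_B|\psi_n+K\psi_n|-\int_{D\cup B}|\psi_n|\Bigr)
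 \ge\int_R|K\psi|-\int_{B\setminus R}|K\psi|-\int_D|\psi| .
\]
The right side is positive by \eqref{eq_rectangle}, so $\tilde\psi=\psi_n$ is as desired for large $n$. The proof for $B=Z(a',a)$ is identical.
\end{proof}

\noindent
We first apply the lemma to differentials that are real on one boundary circle.

\begin{definition}[Change of height]
For $h>0$ and a real trigonometric polynomial $u$, let
\[
 T_hu(z)=\frac h\pi\,u_0+\sum_{\xi\ne0}\frac{\sinh(\xi h)}{\sinh(\xi\pi)}\,u_\xi e^{i\xi z}.
\]
\end{definition}

\noindent
The polynomial $T_hu$ is real, and it satisfies
\begin{equation}\label{eq_imaginary}
 \Im T_hu(x+i\pi)=\Im u(x+ih).
\end{equation}

\begin{lem}[A single frequency]\label{lem_single}
For $\xi=2\pi/\ell$, the function
\[
 N(h)=\frac1{\sinh(\xi h)}\int_{Z(0,h)}|\cos\xi z|
\]
is strictly increasing on $(0,\infty)$.
\end{lem}

\begin{proof}
We have $\int_0^\ell|\cos\xi(x+iy)|\,dx=M(y)\cosh(\xi y)$, where
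\[
 M(y)=\int_0^\ell\Bigl(1-\frac{\sin^2\xi x}{\cosh^2\xi y}\Bigr)^{1/2}dx
\]
is strictly increasing for $y\ge0$. The number $\xi N(h)$ is the mean of $M$ over $[0,h]$ with respect to the weight $\cosh(\xi y)$, so it is strictly increasing as well.
\end{proof}

\begin{lem}[Heights that are not multiples of $\pi$]\label{lem_heights}
If $h>0$ and $h\notin\pi\Z$, then there is a real trigonometric polynomial $u$ with
\[
 \int_{Z(0,\pi)}|T_hu|>\int_{Z(0,h)}|u| .
\]
\end{lem}

\begin{proof}
We use induction on the integer part of $h/\pi$. For $0<h<\pi$, take $u=\cos\xi z$ with $\xi=2\pi/\ell$. The inequality then reads $N(\pi)>N(h)$, which holds by Lemma~\ref{lem_single}.

Suppose that the statement holds for $h$. From
\[
 \frac{\sinh\xi(h+\pi)}{\sinh\xi\pi}=e^{-\xi h}+e^{\xi\pi}\,\frac{\sinh\xi h}{\sinh\xi\pi}
\]
and its limit at $\xi=0$, we obtain
\begin{equation}\label{eq_recursion}
 T_{h+\pi}u(z-ih)=u(z)+Ku(z),\qquad\text{where } Ku(z)=T_hu\bigl(z-i(h+\pi)\bigr).
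\end{equation}
Let $D=Z(0,h)$ and $B=Z(h,h+\pi)$. We check the continuity assumption of Lemma~\ref{lem_sheet}. If real polynomials $u_n$ tend to $u$ uniformly near $D$, then by symmetry they do so on $Z(-h-\delta,h+\delta)$ for some $\delta>0$. So the coefficients of $u_n-u$ are bounded by $\epsilon_ne^{-(h+\delta)|\xi|}$ with $\epsilon_n\to0$. The multiplier of $T_h$ is $O(e^{(h-\pi)|\xi|})$. Hence $T_hu_n\to T_hu$ uniformly on $Z(-\pi,\pi)$, and $Ku_n\to Ku$ uniformly on $B$.

As $T_hu$ is real, we have $\int_B|Ku|=\int_{Z(0,\pi)}|T_hu|$. For a suitable $u$, this exceeds $\int_D|u|$ by the induction hypothesis. Lemma~\ref{lem_sheet} and \eqref{eq_recursion} now give the statement for $h+\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_existence}]
Write $A^t=B\cup D$ with $B=A$ and $D=Z(\frac\pi2,\frac\pi2+t)$, and set $K\psi=P\psi-\psi$. By Definition~\ref{def_push}, the polynomial $K\psi$ is determined by
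\begin{equation}\label{eq_K}
\begin{gathered}
 \Im K\psi(x-\tfrac{i\pi}2)=0,\qquad \pi\Re(K\psi)_0=t\Re\psi_0,\\
 \Im K\psi(x+\tfrac{i\pi}2)=\Im\psi(x+\tfrac{i\pi}2+it)-\Im\psi(x+\tfrac{i\pi}2).
\end{gathered}
\end{equation}
These data involve only the values of $\psi$ on $D$. If $\psi_n\to\psi$ uniformly near $D$, then the data converge with all derivatives. For $\xi\neq 0$, the $\xi$-th term of $K\psi$ is bounded on $A$ by a fixed multiple of the $\xi$-th Fourier coefficient of the last line of \eqref{eq_K}. So $K\psi_n\to K\psi$ uniformly on $A$.

Since $h=t/2$ is not in $\pi\Z$, we can choose $u$ as in Lemma~\ref{lem_heights}. Let
\[
 \psi(z)=u\bigl(z-\tfrac{i\pi}2-ih\bigr).
\]
The last line of \eqref{eq_K} is then equal to $2\Im u(x+ih)$. By \eqref{eq_imaginary} and a comparison of the constant terms, it follows that $K\psi(z)=2\,T_hu(z+\frac{i\pi}2)$. Therefore
\[
 \int_B|K\psi|=2\int_{Z(0,\pi)}|T_hu|>2\int_{Z(0,h)}|u|=\int_D|\psi| .
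\]
Lemma~\ref{lem_sheet} yields a trigonometric polynomial $\tilde\psi$ with $\int_A|P\tilde\psi|>\int_{A^t}|\tilde\psi|$.
\end{proof}

\section{Fillings of the grafting cylinder}\label{sec_fillings}

For the upper bounds, we keep $\mu$ outside the cylinders and look for good representatives inside them. Throughout this section, $\gamma$ is a component of weight $t$ of a multicurve $\lambda$, and potentials are taken in a strip coordinate for $\gamma$.

\begin{definition}[Filling]
Let $\mu$ be a smooth Beltrami differential on $X$ with potential $V$. A \emph{filling} for $\mu$ is a continuous function $U$ on $\{0\le y\le t\}$ such that $\dbar U$ is bounded, $U(x)=U(x+it)=V(x)$, and $U(x+iy)-V(x)$ is $\ell$-periodic.
\end{definition}

\noindent
If $U$ is a filling, then $U(x+iy)-V(x)$ extends by zero to a continuous vector field on $\gr_\lambda(X)$. Its $\dbar$-derivative is $\dbar U-\frac12V_x$ on the cylinder and zero elsewhere. So in Lemma~\ref{lem_derivative}, we may replace $\frac12V_x$ by $\dbar U$ without changing the class. This can be done on each cylinder separately.

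For harmonic differentials, the filling $U(x+iy)=V(x)$ is already good enough.

\begin{lem}[Harmonic differentials]\label{lem_harmonic}
Let $\mu$ be harmonic with potential $V$, and let $p(x)=\frac12e^{-|x|}$. Then
\[
 V_x=\mu-i\,p*\Im\mu\qquad\text{on }\R .
\]
In particular, $|\frac12V_x|\le\|\mu\|_\infty$ on $\R$.
\end{lem}

\begin{proof}
We have $\mu=\cos^2y\cdot\bar\varphi$ with $\varphi$ holomorphic and $\ell$-periodic on $\Sigma$. First let $\varphi=ae^{i\xi z}$ with $\xi\ne0$. Set
\[
 b(y)=\frac1\xi+\frac{\xi\cos2y-\sin2y}{1+\xi^2}
 \qquad\text{and}\qquad
 V=\frac i2\Bigl(b(y)\,\bar\varphi-\frac{\varphi}{\xi(1+\xi^2)}\Bigr).
\]
Then $\dbar V=\frac12(\xi b-\frac12b')\bar\varphi=\cos^2y\cdot\bar\varphi$. Moreover, $b(\pm\frac\pi2)=\frac1{\xi(1+\xi^2)}$, so $V$ is real on $\partial\Sigma$. Hence $V$ is a potential, and on $\R$ we compute
\[
 V_x=\bar\varphi+\frac{\varphi-\bar\varphi}{2(1+\xi^2)}=\mu-\frac{i\Im\mu}{1+\xi^2}.
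\]
This is the claim, since convolution with $p$ has the multiplier $1/(1+\xi^2)$.

If $\varphi=a$ is constant, then $2m=\Re a$ in \eqref{eq_potential} and $V_0$ depends only on $y$. So $V_x=\Re a$, which is again the claim.

By linearity, the formula holds for trigonometric polynomials $\varphi$. In general, the Fej\'er means of $\mu$ in the variable $x$ are of this form. They are bounded by $\|\mu\|_\infty$ and converge to $\mu$ locally uniformly. Their potentials \eqref{eq_potential} then converge locally uniformly, and the formula passes to the limit. The last assertion follows from $\int p=1$.
\end{proof}

\begin{prop}[Fillings of tall cylinders]\label{prop_fillings}
Let $\mu$ be a smooth Beltrami differential on $X$, and let $t=2\pi k+r$ with an integer $k\ge1$ and $0\le r<2\pi$. Then there is a filling $U$ with
\[
 \|\dbar U\|_\infty\le\Bigl(1+\frac6{2k-1}\Bigr)\|\mu\|_\infty .
\]
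If $r=0$, there is a filling with $\|\dbar U\|_\infty\le\|\mu\|_\infty$.
\end{prop}

\begin{proof}
If $r=0$, then the reflected potential $V$ is itself such a filling, by \eqref{eq_periodic}.

In general, write $\mu-\mu^h=\dbar W$ for a vector field $W$ on $X$. The lift of $W$ to $\Sigma$ is $O(\cos y)$, so $H=V-W$ is a potential of $\mu^h$. After extension by reflection, $H$ and $V$ agree on all the lines $y\in\frac\pi2+\pi\Z$. So we can switch from one to the other along any of these lines. For $j=1,\dots,2k-1$, define
\[
 U_j(z)=
 \begin{cases}
  V(z), & 0\le y\le j\pi-\frac\pi2,\\
  H(z), & j\pi-\frac\pi2\le y\le j\pi,\\
  H(x+ij\pi), & j\pi\le y\le j\pi+r,\\
  H(z-ir), & j\pi+r\le y\le j\pi+\frac\pi2+r,\\
  V(z-ir), & j\pi+\frac\pi2+r\le y\le t .
 \end{cases}
\]
Each $U_j$ is a filling, because $V(x+2\pi ik)=V(x)$.

Let $I_j=(j\pi-\frac\pi2,\,j\pi+\frac\pi2+r)$. For $y\notin I_j$, we have $|\dbar U_j|\le\|\mu\|_\infty$. For $y\in I_j$, we have $|\dbar U_j|\le\|\mu^h\|_\infty\le3\|\mu\|_\infty$. This follows from \eqref{eq_three}, \eqref{eq_periodic}, and Lemma~\ref{lem_harmonic}, as $H(x+ij\pi)$ is $H(x)$ or its complex conjugate.

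The intervals $I_j$ have length less than $3\pi$ and are spaced by $\pi$. So every $y$ lies in at most three of them. The average $U$ of the $U_j$ is a filling, and it satisfies
\[
 \|\dbar U\|_\infty\le\Bigl(1+\frac{3\cdot2}{2k-1}\Bigr)\|\mu\|_\infty .\qedhere
\]
\end{proof}

\section{The main theorem, consequences, and remaining questions}\label{sec_main}

We now combine the lower bound from Sections~\ref{sec_criterion} and~\ref{sec_sheets} with the fillings from Section~\ref{sec_fillings}.

\begin{thm}[Lipschitz constants of grafting]\label{thm_main}
Let $t>0$.
\begin{enumerate}
 \item If $t\in 2\pi\Z$, then $\gr_{t\gamma}$ is $1$-Lipschitz for every $S$ and every simple closed curve $\gamma$.
 \item If $t\notin 2\pi\Z$, then there exist $c>0$ and $g_0$ such that for every $S$ of genus at least $g_0$, there are a simple closed curve $\gamma$ and $X,X'\in\T(S)$ with
 \[
  d_\T\bigl(\gr_{t\gamma}(X),\gr_{t\gamma}(X')\bigr)>(1+c)\,d_\T(X,X').
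 \]
 \item For every $S$ and every measured lamination $\lambda$, the map $\gr_\lambda$ is $3$-Lipschitz. If $t>3\pi$ and $\lambda$ is a multicurve with all weights at least $t$, then it is $\bigl(1+\frac{6\pi}{t-3\pi}\bigr)$-Lipschitz.
\end{enumerate}
\end{thm}

\begin{proof}
Grafting along a weighted multicurve is a $C^1$ map \cite{McM,SW}, so its Lipschitz constant is the supremum of the norms of its derivatives. Recall also that the norm of a tangent vector is the infimum of $\|\mu\|_\infty$ over its smooth representatives.

Part (i) follows from Lemma~\ref{lem_derivative} and the case $r=0$ of Proposition~\ref{prop_fillings}.

For (ii), fix any $\ell>0$. By Proposition~\ref{prop_existence}, the assumption of Proposition~\ref{prop_criterion} is fulfilled. So in every genus $g\ge g_0$, some $\gr_{t\gamma}$ is not $(1+c)$-Lipschitz.

For (iii), first let $\lambda$ be a weighted multicurve. Represent a tangent vector $v$ by its harmonic Beltrami differential $\mu$. Lemmas~\ref{lem_derivative} and~\ref{lem_harmonic} and inequality \eqref{eq_three} give
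\[
 \|d\gr_\lambda(v)\|\le\|\mu^\lambda\|_\infty\le\|\mu\|_\infty\le3\|v\| .
\]
Weighted multicurves are dense among the measured laminations, and $\gr_\lambda(X)$ is continuous in $\lambda$ by Thurston's theorem \cite{KT}. Hence every $\gr_\lambda$ is $3$-Lipschitz.

Finally, suppose that all weights of a multicurve are at least $t>3\pi$. Write a weight as $2\pi k+r$ with $0\le r<2\pi$. Then $k\ge1$ and $2k-1>t/\pi-3$. Applying Proposition~\ref{prop_fillings} to each cylinder gives the last assertion.
\end{proof}

\noindent
In particular, we can locate the optimal constant in the theorem of Choi, Dumas, and Rafi.

\begin{cor}[The universal constant]
Let $L_*$ be the smallest number such that $\gr_\lambda$ is $L_*$-Lipschitz for all closed surfaces and all measured laminations. Then $1<L_*\le3$.
\end{cor}

\noindent
The theorem also shows that their holomorphic extension of grafting cannot in general be made global. We identify $\T(S)$ with the Fuchsian locus in the quasi-Fuchsian space $\mathcal{QF}(S)$.

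\begin{cor}[No global holomorphic extension]
Let $t$, $S$, and $\gamma$ be as in Theorem~\ref{thm_main}~(ii). Then $\gr_{t\gamma}$ is not the restriction of a holomorphic map $\mathcal{QF}(S)\to\T(S)$.
\end{cor}

\begin{proof}
By simultaneous uniformization, $\mathcal{QF}(S)$ is biholomorphic to $\T(S)\times\T(\overline S)$, and the Fuchsian locus consists of the points $(X,\overline X)$. The Teichmüller metric is the Kobayashi metric \cite{Roy}, and the Kobayashi metric of a product is the maximum of the metrics of the factors. So $X\mapsto(X,\overline X)$ is an isometric embedding. Holomorphic maps do not increase Kobayashi distances, so an extension would make $\gr_{t\gamma}$ a $1$-Lipschitz map.
\end{proof}

\noindent
One might hope to replace the approximation in Section~\ref{sec_sheets} by an explicit differential. The most natural candidates do not work.

\begin{exa}[Simple differentials are not expanded]\label{exa_single}
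For $\psi=1$, we have $P\psi=(\pi+t)/\pi$, so $\int_A|P\psi|=\int_{A^t}|\psi|$. For $\psi(z)=\cos\xi(z-\frac{it}2)$ with $\xi=2\pi/\ell$, we have
\[
 P\psi(z)=\frac{\sinh\bigl(\xi(\pi+t)/2\bigr)}{\sinh(\xi\pi/2)}\cos\xi z
 \qquad\text{and}\qquad
 \frac{\int_A|P\psi|}{\int_{A^t}|\psi|}=\frac{N(\pi/2)}{N\bigl((\pi+t)/2\bigr)} .
\]
By Lemma~\ref{lem_single}, this quotient is less than $1$ for every $t>0$.
\end{exa}

\noindent
Our use of Runge's theorem is not quantitative. So we obtain no values for $c$ and $g_0$, and we do not determine $L_*$. The proof also needs a wide collar around $\gamma$, and this is why the genus is large. We do not know whether grafting can increase a Teichmüller distance in genus $2$.

\end{document}
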